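# Sharp error estimates for slender body theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori, Ohm and Spirn proved that the Keller–Rubinow formula gives the velocity of a closed fiber of radius $\epsilon$ in Stokes flow with error $O(\epsilon|\log\epsilon|^{3/2})$. We show that under their hypotheses the optimal rate is $\epsilon$. With one more derivative the error is $O(\epsilon^2|\log\epsilon|^2)$. We compute the coefficient of this term, which shows that the second rate is optimal for every centerline. We also find the leading error in the fluid. Finally, we prove $O(\epsilon^2)$ estimates for the inverse problem on a curved fiber and for the resistance matrix of a rigid fiber.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $X\in C^2(\mathbb T;\mathbb R^3)$ be parametrized by arclength, with $|X(s+h)-X(s)|\ge c_\Gamma|h|$ for $|h|\le\frac12$. Put $\tau=X'$ and $\kappa=X''$. Let $\Sigma$ be the open $\epsilon$-neighborhood of the curve, and set
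$$\Gamma=\partial\Sigma,\qquad \Omega=\mathbb R^3\setminus\overline\Sigma,\qquad L=|\log\epsilon|.$$
We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb T)$ product, $(\nabla v)_{ij}=\partial_jv_i$, and
$$\sigma(v,r)=\nabla v+\nabla v^T-rI,\qquad a_O(v,w)=\int_O\sigma(v,0):\nabla w .$$

Let $D^{1,2}=\{v\in L^6:\nabla v\in L^2\}$, with norm $\|\nabla v\|_{L^2}$. Let $V\subset D^{1,2}(\Omega)$ consist of the fields whose trace is constant on each cross-sectional circle of $\Gamma$. Given $f\in L^2(\mathbb T;\mathbb R^3)$, the *slender body PDE* of [1] has a unique solution $(u,p)\in V\times L^2(\Omega)$:
$$\operatorname{div}u=0,\qquad \int_\Omega\sigma(u,p):\nabla v=\langle f,v|_\Gamma\rangle\quad\text{for all }v\in V. \tag{1}$$
The exact fiber velocity is $\mathcal Lf=u|_\Gamma$.

Let $G(x)=\frac1{8\pi}\big(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\big)$ and $\Pi(x)=\frac{x}{4\pi|x|^3}$. Slender body theory [2, 3] approximates $(u,p)$ by
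$$u^{SB}(x)=\int_{\mathbb T}\Big(G+\frac{\epsilon^2}4\Delta G\Big)(x-X(t))f(t)\,dt,\qquad p^{SB}(x)=\int_{\mathbb T}\Pi(x-X(t))\cdot f(t)\,dt .$$
It approximates $\mathcal Lf$ by the Keller–Rubinow formula
$$\mathcal Kf(s)=\frac{I-3\tau\otimes\tau+2L(I+\tau\otimes\tau)}{8\pi}f(s)+\int_{-1/2}^{1/2}\big[G(X(s)-X(s+h))f(s+h)-G(h\tau(s))f(s)\big]dh .$$
This equals $u_C^{SB}$ in [1], because $\int_{-1/2}^{1/2}\big(\frac{\pi}{|\sin\pi h|}-\frac1{|h|}\big)dh=2\log\frac4\pi$.

### 1.2 Previous results

Mori, Ohm and Spirn [1, Theorem 1.3] proved, for $X\in C^2$,
$$\|(\mathcal L-\mathcal K)f\|_{L^2}\le C\epsilon L^{3/2}\|f\|_{C^1},\qquad \|\nabla(u-u^{SB})\|_{L^2(\Omega)}+\|p-p^{SB}\|_{L^2(\Omega)}\le C\epsilon L\|f\|_{C^1}. \tag{2}$$
To my knowledge these are still the best proved bounds for curved closed fibers, even with smooth data. The related work is as follows.

- Fibers with free ends are treated in [4].
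- For a *straight* periodic fiber, Mori and Ohm [5] computed the symbol of $\mathcal L$; its low-frequency expansion is recorded in [9]. They proved an $O(\epsilon^2)$ bound for the spectrally truncated inverse problem with $H^2$ velocity.
- For curved fibers, Ohm [8] showed that the straight operator is the principal part of $\mathcal L$. That decomposition does not give a rate for $\mathcal L-\mathcal K$.
- For rigid curved fibers, Mori and Ohm [6] obtained an a posteriori mobility error of order $\epsilon^{1/2}L^{3/2}$. It assumes that the approximate problem has a $C^1$ solution. Höfer, Prange and Sueur [7] justified the leading-order theory with logarithmic accuracy.
- Second-order accuracy is predicted by Johnson's formal analysis [3]. It is supported by the computations in [10], which show an order of about $1.7$, and in [11].

### 1.3 New results

Throughout, $\epsilon\le\epsilon_0(X)$, and constants are independent of $\epsilon$ and $f$. Define
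$$\alpha=2\tau\cdot f'+\kappa\cdot f,\qquad \gamma=\tau\cdot(\kappa\times f),\qquad \mathbf b=f'-(\tau\cdot f')\tau,\qquad \mathbf c=(\tau\cdot f)\kappa .$$

**Theorem 1 (fiber velocity).**

(a) If $X\in C^2$, then
$$\|(\mathcal L-\mathcal K)f\|_{L^2}\le C\epsilon\|f\|_{H^1}.$$
Conversely, for each $\epsilon$ there is a smooth $f\ne0$ with $\|(\mathcal L-\mathcal K)f\|_{L^2}\ge c\epsilon\|f\|_{C^1}$.

(b) If $X\in C^3$, then
$$\|(\mathcal L-\mathcal K)f\|_{L^2}\le C\epsilon^2L^2\|f\|_{H^2}.$$
If $X\in C^\infty$, then $\|(\mathcal L-\mathcal K)f\|_{H^m}\le C_m\epsilon^2L^2\|f\|_{H^{m+2}}$ for every integer $m\ge0$.

(c) If $X\in C^3$, then $\big|\langle(\mathcal L-\mathcal K)f,f\rangle-\epsilon^2L^2Q(f)\big|\le C\epsilon^2L\|f\|_{H^2}^2$, where
$$Q(f)=\frac1{16\pi}\int_{\mathbb T}\big(2\alpha^2-\gamma^2-|\mathbf b|^2+10\,\mathbf b\cdot\mathbf c-7|\mathbf c|^2\big)ds .$$

On any $C^3$ curve, $Q(\tau\cos2\pi ks)>0$ for a fixed large $k$. So the rate in (b) is optimal, including the logarithms. For a planar curve it is already attained by the constant unit force normal to the plane, for which $Q=-\frac1{16\pi}\int|\kappa|^2$.

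Fix a small tubular radius $r_0$ as in Section 2, and a smooth cutoff $\chi$ equal to $1$ on $[0,r_0/2]$ and supported in $[0,r_0)$. For $\xi\perp\tau(s)$ with $|\xi|<r_0$, define
$$Z(X(s)+\xi)=\frac{\chi(|\xi|)}{8\pi}\min\Big\{1,\frac{\epsilon^2}{|\xi|^2}\Big\}\Big[\alpha\xi-\gamma\,\tau\times\xi+2\big((\mathbf b-2\mathbf c)\cdot\xi\big)\tau\Big],$$
and put $Z=0$ elsewhere.

**Theorem 2 (the fluid).**

(a) If $X\in C^2$, the second estimate in (2) holds with $\|f\|_{H^1}$ in place of $\|f\|_{C^1}$. At distance at least $\delta>4\epsilon$ from the curve,
$$|u-u^{SB}|\le C_\delta\,\epsilon^2L\|f\|_{H^1}.$$

(b) If $X\in C^3$, then
$$\|\nabla(u-u^{SB}-LZ)\|_{L^2(\Omega)}+\|p-p^{SB}\|_{L^2(\Omega)}\le C\epsilon\|f\|_{H^2},$$
$$\|\nabla(u-u^{SB})\|_{L^2(\Omega)}=\epsilon L\Big(\frac1{32\pi}\int_{\mathbb T}\big(\alpha^2+\gamma^2+2|\mathbf b-2\mathbf c|^2\big)ds\Big)^{1/2}+O(\epsilon\|f\|_{H^2}).$$

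If the last integral vanishes, then $f'=2(\tau\cdot f)\kappa-\frac12(\kappa\cdot f)\tau$. Hence the energy rate $\epsilon L$ is attained by every $f\in H^2$ outside a subspace of dimension at most three.

For the inverse problem, let $u^v$ be the Stokes flow in $\Omega$ with boundary values $v$. For $v=v(s)$, the exact force density $\mathcal Dv$ is defined by $\langle\mathcal Dv,v_1\rangle=a_\Omega(u^v,u^{v_1})$. Thus $\mathcal D\mathcal Lf=f$.

For rigid motions $\mathsf v,\mathsf v_1$ of $\mathbb R^3$, the form $\mathfrak R(\mathsf v,\mathsf v_1)=a_\Omega(u^{\mathsf v},u^{\mathsf v_1})$ is the classical $6\times6$ no-slip resistance matrix. Let $\mathbb P_n$ be the projection onto the Fourier modes $|k|\le n$.

**Theorem 3 (inverse and rigid problems).** Let $X\in C^\infty$. There is $c_0>0$ such that, for $\epsilon^{-2/3}\le n\le c_0/\epsilon$, the equation $\mathbb P_n\mathcal Kf=\mathbb P_nv$ has a unique solution $f_n[v]\in\operatorname{Ran}\mathbb P_n$. Moreover:

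(a) $\|\mathcal Dv-f_n[v]\|_{L^2}\le C\epsilon^2\|v\|_{H^5}$.

(b) The matrix $\mathfrak R_n(\mathsf v,\mathsf v_1)=\langle f_n[\mathsf v\circ X],\mathsf v_1\circ X\rangle$ satisfies
$$|\mathfrak R-\mathfrak R_n|\le C\epsilon^2,\qquad |\mathfrak R^{-1}-\mathfrak R_n^{-1}|\le C\epsilon^2L^2 .$$

**Method.** We spread $f$ uniformly over each circle of $\Gamma$, solve the Stokes equations in all of $\mathbb R^3$, and average the velocity over the circles. This defines an operator $\mathcal S$ close to $\mathcal K$.

The main step is an exact factorization $\mathcal L-\mathcal S=T^*\mathcal BT$. Here $Tf$ is the velocity gradient and pressure of that flow *inside* the fiber, and has size $\epsilon L$. The operator $\mathcal B$ is uniformly bounded and almost commutes with translation along the fiber.

Surface averaging is in the spirit of Rotne and Prager [13]. The doubling of the order resembles the Aubin–Nitsche duality argument, and the use of translations follows Nirenberg's method of difference quotients.

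## 2. Preliminaries

By [1, Lemma 1.1] there is a periodic orthonormal normal frame with
$$e_1'=-(\kappa\cdot e_1)\tau+\kappa_3e_2,\qquad e_2'=-(\kappa\cdot e_2)\tau-\kappa_3e_1,$$
where $\kappa_3$ is constant and $|\kappa_3|\le\pi$. The $3\times2$ matrix $N=(e_1,e_2)$ is therefore $C^k$ when $X\in C^{k+1}$. Put $Y(s,y)=X(s)+N(s)y$, and let $D_r\subset\mathbb R^2$ be the disk of radius $r$.

For small fixed $r_0$, the map $Y$ is bi-Lipschitz from $\mathbb T\times D_{r_0}$ onto the $r_0$-neighborhood of the curve. This follows from Taylor's formula for nearby values of $s$, and from the chord-arc condition otherwise. We assume $4\epsilon<r_0$.

We identify functions on this neighborhood with functions of $(s,y)$, always keeping Cartesian components. Then $\Sigma$ corresponds to $\mathcal C=\mathbb T\times D_\epsilon$, and
$$\nabla v=\partial_sv\otimes\tau+(\nabla_yv)N^T+O(|y||\nabla v|),\qquad dx=(1+O(|y|))\,ds\,dy. \tag{3}$$
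We write $\operatorname{av}_\eta$ for the average over $|\eta|=\epsilon$, and $Mv(s)=\operatorname{av}_\eta v(s,\eta)$. Integrals in $h$ are over $[-\frac12,\frac12]$ unless stated otherwise.

We use three results from [1, Lemmas 2.6, 2.7 and A.2]. They hold for $X\in C^2$, with constants independent of $\epsilon$.

- **(F1)** $\|\nabla v\|^2_{L^2(\Omega)}\le Ca_\Omega(v,v)$ for $v\in D^{1,2}(\Omega)$.
- **(F2)** Each $r\in L^2(\Omega)$ is the divergence of some $v\in D^{1,2}(\Omega)$ with zero trace and $\|\nabla v\|_{L^2}\le C\|r\|_{L^2}$.
- **(F3)** There is a uniformly bounded extension operator $D^{1,2}(\Omega)\to D^{1,2}(\mathbb R^3)$.

Consider the symmetric form
$$\mathcal A((w,q),(v,r))=a_\Omega(w,v)-\int_\Omega(q\operatorname{div}v+r\operatorname{div}w).$$
By (F1), (F2) and Brezzi's theorem [14], it defines an isomorphism from $\mathcal Z=V\times L^2(\Omega)$ onto its dual, with uniformly bounded inverse. The same holds for its restriction $\mathcal A_D$ to pairs whose velocity has zero trace.

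We need two extensions.

*Inward extension.* For $v\in D^{1,2}(\Omega)$, let $\tilde v$ be its extension that is harmonic in the flat variables $(s,y)\in\mathcal C$. By (F3) and Dirichlet's principle, $\|\nabla\tilde v\|_{L^2(\mathbb R^3)}\le C\|\nabla v\|_{L^2(\Omega)}$.

*Outward extension.* For $\phi\in H^1(\mathcal C)$, let $E\phi$ equal $\phi$ for $|y|\le\epsilon$, equal $(2-|y|/\epsilon)\,\phi(s,\epsilon^2y/|y|^2)$ for $\epsilon\le|y|\le2\epsilon$, and vanish elsewhere. Poincaré's inequality on disks gives $\|\phi-M\phi\|_{L^2(\mathcal C)}\le C\epsilon\|\nabla_y\phi\|_{L^2(\mathcal C)}$. Hence
$$\|\nabla E\phi\|_{L^2(\mathbb R^3)}\le C\big(\|\nabla_{s,y}\phi\|_{L^2(\mathcal C)}+\|M\phi\|_{L^2(\mathbb T)}\big). \tag{4}$$

Define the single-layer potential
$$(W_f,P_f)(x)=\int_{\mathbb T}\operatorname{av}_\eta\big(G(x-Y(t,\eta))f(t),\ \Pi(x-Y(t,\eta))\cdot f(t)\big)dt,$$
and put $\sigma_f=\sigma(W_f,P_f)$. Then $(W_f,P_f)\in D^{1,2}(\mathbb R^3)\times L^2(\mathbb R^3)$, $\operatorname{div}W_f=0$, and
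$$\int_{\mathbb R^3}\sigma_f:\nabla v=\langle f,Mv\rangle\qquad\text{for all }v\in D^{1,2}(\mathbb R^3). \tag{5}$$
Set
$$\mathcal Sf=MW_f,\qquad Tf=(\nabla W_f,P_f)|_\Sigma\in\mathcal H:=L^2(\mathcal C;\mathbb R^{3\times3}\times\mathbb R).$$
Let $\mathcal H^m$ be the subspace of $\mathcal H$ with $m$ derivatives in $s$ in $L^2$. Finally, put $\Theta_tF(s,y)=F(s+t,y)$ and $\delta_t=\Theta_t-1$.

## 3. Kernel estimates

### 3.1 Straightening the fiber

For $|\lambda|\le1$, $|h|\le\frac12$ and $y,\eta\in D_{r_0}$, put
$$R_\lambda(s,h,y,\eta)=-h\int_0^1\tau(s+\lambda h\theta)\,d\theta+N(s)y-N(s+\lambda h)\eta,\qquad d=|h|+|y-\eta| .$$
Then $R_1=Y(s,y)-Y(s+h,\eta)$, while $R_0=-h\tau+N(y-\eta)$ is the corresponding vector for a straight fiber.

Let $H$ be smooth on $\mathbb R^3\setminus\{0\}$ and homogeneous of degree $-n$. Define the function of $s$
$$k_\lambda(h,y,\eta)=H(R_\lambda)f(s+\lambda h).$$

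**Lemma 4.** If $X\in C^{m+1+\max(j,1)}$, then for $i\le m$ and $l\ge0$,
$$|\partial_s^i\partial_\lambda^j\nabla_{y,\eta}^lH(R_\lambda)|\le C(|h|+|\eta|)^jd^{-n-l},$$
$$\|\partial_\lambda^j\nabla^l_{y,\eta}k_\lambda\|_{H^m}\le C(|h|+|\eta|)^jd^{-n-l}\|f\|_{H^{m+j}} .$$

*Proof.* Since $\lambda R_\lambda=Y(s,\lambda y)-Y(s+\lambda h,\lambda\eta)$, we have $|R_\lambda|\asymp d$.

Write the last two terms of $R_\lambda$ as $N(s)(y-\eta)+(N(s)-N(s+\lambda h))\eta$. This shows that $|\partial_s^iR_\lambda|\le Cd$. For $1\le j'\le j$,
$$|\partial_s^i\partial_\lambda^{j'}R_\lambda|\le C|h|^{j'}(|h|+|\eta|)\le Cd\,(|h|+|\eta|)^{j'} .$$
The chain rule gives the first bound for $l=0$. Each derivative in $(y,\eta)$ replaces $H$ by $\nabla H$ contracted with $N(s)$ or $-N(s+\lambda h)$, which gives the bound for all $l$. The second bound follows by Leibniz's rule. ∎

### 3.2 The operator $\mathcal S$

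**Lemma 5.** If $X\in C^2$, then $\|(\mathcal S-\mathcal K)f\|_{L^2}\le C\epsilon\|f\|_{H^1}$. If $X\in C^{m+3}$, then $\|(\mathcal S-\mathcal K)f\|_{H^m}\le C\epsilon^2L\|f\|_{H^{m+2}}$.

*Proof.* Take $H=G$. For $\xi=N(y-\eta)$, direct integration gives
$$8\pi\int G(-h\tau+\xi)\,dh=-2\log|\xi|\,(I+\tau\otimes\tau)-2\tau\otimes\tau+2\frac{\xi\otimes\xi}{|\xi|^2}+O(|\xi|^2).$$
Average over $|y|=|\eta|=\epsilon$. The average of $\log|\xi|$ is $\log\epsilon$, and that of $2\xi\otimes\xi/|\xi|^2$ is $I-\tau\otimes\tau$. We obtain the local term of $\mathcal K$. By rotational symmetry, the remainder is $c_1I+c_2\tau\otimes\tau$ with constants $c_i=O(\epsilon^2)$.

Up to this remainder applied to $f$, we therefore have
$$(\mathcal S-\mathcal K)f=\int(J_1-J_0)\,dh,\qquad J_\lambda(h)=\operatorname{av}_y\operatorname{av}_\eta k_\lambda(h,y,\eta)-k_\lambda(h,0,0).$$
For $j=1,2$, Lemma 4 gives
$$\|\partial_\lambda^jJ_\lambda(h)\|_{H^m}\le C\|f\|_{H^{m+j}}\times\begin{cases}\epsilon^2|h|^{j-3},&|h|\ge\epsilon,\\ \epsilon^j\operatorname{av}_y\operatorname{av}_\eta d^{-1}+|h|^{j-1},&|h|\le\epsilon.\end{cases}$$
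In the first case we used Taylor's formula in $(y,\eta)$, whose linear term averages to zero.

The double average of $\log(1+\epsilon/|y-\eta|)$ is a finite absolute constant. So the right side has $h$-integral $O(\epsilon)\|f\|_{H^{m+1}}$ for $j=1$, and $O(\epsilon^2L)\|f\|_{H^{m+2}}$ for $j=2$. The case $j=1$ proves the first claim.

Next, $R_{-\lambda}(s,-h,-y,-\eta)=-R_\lambda(s,h,y,\eta)$, and $G$ is even. Thus $J_{-\lambda}(-h)=J_\lambda(h)$, and
$$\int(J_1-J_0)\,dh=\tfrac12\int(J_1-2J_0+J_{-1})\,dh .$$
The case $j=2$ now proves the second claim. ∎

### 3.3 The operator $T$

For the rest of this section, $H(x)f=(\nabla(Gf)(x),\Pi(x)\cdot f)$ for $f\in\mathbb R^3$. This kernel is odd and has degree $-2$. We have $Tf=\int\operatorname{av}_\eta k_1\,dh$.

The following identity for a straight fiber supplies the cancellation we need:
$$\int_{\mathbb R}\operatorname{av}_\eta H(R_0)\,dh=\begin{cases}0,&|y|<\epsilon,\\[2pt] \int_{\mathbb R}\big(H+\frac{\epsilon^2}4\Delta H\big)(-h\tau+Ny)\,dh,&|y|>\epsilon.\end{cases} \tag{6}$$

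To prove it, note that $8\pi G=(I\Delta-\nabla^2)|x|$ and $8\pi\Pi=-\nabla\Delta|x|$. So the entries of $H$ are combinations of third derivatives of $|x|$. Those containing a derivative along $\tau$ integrate to zero in $h$. The purely normal ones integrate to the same derivatives of the planar function $-|y|^2\log|y|$, which is biharmonic away from $0$.

Inside the disk, the circle average of this function is smooth, radial and biharmonic. It is therefore a quadratic polynomial, and its third derivatives vanish. Outside the disk, the mean value formula $\operatorname{av}_\eta g(y-\eta)=g(y)+\frac{\epsilon^2}4\Delta g(y)$ for biharmonic $g$ applies. This proves (6).

By (6), for $|y|<\epsilon$,
$$\mathsf e(s,y):=\int\operatorname{av}_\eta H(R_0)\,dh=-\int_{|h|>1/2}\operatorname{av}_\eta H(R_0)\,dh .$$
So $\mathsf e$ and its first $m$ derivatives in $s$ are uniformly bounded if $X\in C^{m+1}$.

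Put $\omega(h)=\min\{(\epsilon|h|)^{-1/2},\epsilon h^{-2}\}$. Then
$$\|\operatorname{av}_\eta d^{-2}\|_{L^2_y(D_{2\epsilon})}\le C\omega(h). \tag{7}$$
For $|h|\ge\epsilon$ this follows from $d\ge|h|$. For $|h|\le\epsilon$, let $\vartheta\in[-\pi,\pi]$ be the angle between $y$ and $\eta$. Then $|y-\eta|\ge c(||y|-\epsilon|+\epsilon|\vartheta|)$, so
$$\operatorname{av}_\eta d^{-2}\le C\epsilon^{-1}\big(|h|+||y|-\epsilon|\big)^{-1}.$$
Integrating the square gives (7). Direct integration also gives
$$\int\omega(h)\log\Big(2+\frac{|h|}\epsilon\Big)dh\le C,\qquad \int_{|h|\le r}(|h|+\epsilon)\,\omega(h)\,dh\le C\epsilon\log\Big(2+\frac r\epsilon\Big). \tag{8}$$
In particular, $T:L^2(\mathbb T)\to\mathcal H$ is bounded.

**Lemma 6.**

(i) If $X\in C^{m+2}$, then $\|Tf\|_{\mathcal H^m}\le C\epsilon L\|f\|_{H^{m+1}}$.

(ii) If $X\in C^{m+2}$, then $\|T^*F\|_{H^m}\le C\epsilon L\|F\|_{\mathcal H^m}+C\int\omega(h)\|\delta_hF\|_{\mathcal H^m}\,dh$.

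(iii) If $X\in C^2$, then $\|\delta_tTf\|_{\mathcal H}\le C\epsilon\log(2+|t|/\epsilon)\|f\|_{H^1}$.

(iv) If $X\in C^3$, then $\|Tf-L(A_0,P_0)\|_{\mathcal H}\le C\epsilon\|f\|_{H^2}$, where
$$8\pi A_0=\alpha(3\tau\otimes\tau-I)+\gamma[\tau\times]+\tau\otimes(4\mathbf c-2\mathbf b)+2(\mathbf b+\mathbf c)\otimes\tau,\qquad 8\pi P_0=-2\alpha .$$
Here $[\tau\times]$ is the matrix of $\xi\mapsto\tau\times\xi$.

*Proof.* (i) Write
$$Tf=\int\Phi(s,h)\,dh+\mathsf ef,\qquad \Phi=\operatorname{av}_\eta(k_1-k_0).$$
We have $\|\mathsf ef\|_{\mathcal H^m}\le C\epsilon\|f\|_{H^m}$. By Lemma 4 and (7),
$$\|\Phi(\cdot,h)\|_{\mathcal H^m}\le C(|h|+\epsilon)\,\omega(h)\|f\|_{H^{m+1}}. \tag{9}$$
Now apply (8).

(ii) Put $\hat R_\lambda=R_\lambda(s,h,\eta,y)$. Since $H$ is odd,
$$T^*F(s)=-\int\!\!\int_{D_\epsilon}\operatorname{av}_\eta H(\hat R_1)^*F(s+h,y)\,dy\,dh,\qquad -\int\operatorname{av}_\eta H(\hat R_0)\,dh=\mathsf e .$$
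Therefore
$$T^*F=\int_{D_\epsilon}\mathsf e^*F\,dy-\int\!\!\int_{D_\epsilon}\operatorname{av}_\eta\Big[H(\hat R_1)^*\delta_hF+\big(H(\hat R_1)-H(\hat R_0)\big)^*F\Big]dy\,dh .$$
By Lemma 4, the two kernels in brackets and their first $m$ derivatives in $s$ are bounded by $Cd^{-2}$ and $C(|h|+\epsilon)d^{-2}$, respectively. Apply Cauchy–Schwarz in $y$, then (7) and (8).

(iii) Normalize $\|f\|_{H^1}=1$ and put $r=|t|+\epsilon$. If $r\ge1/20$, part (i) suffices. So assume $r<1/20$.

Let $\partial=\partial_s-\partial_h$. Then
$$\partial R_1=\tau+N'y,\qquad \partial R_0=\tau-h\kappa+N'(y-\eta),\qquad \partial[f(s+h)]=0 .$$
For $|h|\ge\epsilon$ it follows that
$$\partial(k_1-k_0)=(\tau\cdot\nabla)H(R_1)f(s+h)-(\tau\cdot\nabla)H(R_0)f(s)+O(h^{-2})\big(|f(s+h)|+|f(s)|+|f'(s)|\big),$$
with $\tau=\tau(s)$. Lemma 4, applied to $\nabla H$, bounds the difference of the first two terms by $Ch^{-2}$ in $L^2_s$. Hence $\|\partial\Phi(\cdot,h)\|_{\mathcal H}\le C\epsilon h^{-2}$.

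On the set $I_r=\{2r<|h|<\frac12-r\}$ we obtain
$$\Big\|\int_{I_r}\big[\Phi(s+t,h-t)-\Phi(s,h)\big]dh\Big\|_{\mathcal H}\le C\epsilon|t|/r\le C\epsilon .$$
The rest of $\delta_t\int\Phi\,dh$ consists of integrals of $\Phi$ and $\Theta_t\Phi$ over subsets of $\{|h|\le3r\}\cup\{|h|\ge\frac12-2r\}$. By (8) and (9), these are $O(\epsilon\log(2+r/\epsilon))$. The term $\delta_t(\mathsf ef)$ is $O(\epsilon)$.

(iv) Normalize $\|f\|_{H^2}=1$. The term $\mathsf ef$ and the range $|h|\le\epsilon$ contribute $O(\epsilon)$. For $|h|\ge\epsilon$, Lemma 4 with $(j,l)=(2,0)$ and $(1,1)$ gives
$$k_1-k_0=\partial_\lambda k_\lambda(h,0,0)\big|_{\lambda=0}+O_{L^2_s}(1+\epsilon h^{-2}).$$
The error contributes $O(\epsilon)$ in $\mathcal H$ after integration. By homogeneity and oddness, the main term equals
$$-\frac1{|h|}\Big(H(\tau)f'+\frac12\,(H\circ\tau)'f\Big).$$
Since $\int_{\epsilon<|h|<1/2}|h|^{-1}dh=2L+O(1)$, the estimate holds with $(A_0,P_0)=-2H(\tau)f'-(H\circ\tau)'f$. Now
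$$8\pi H(\tau)f=\big(\tau\otimes f-f\otimes\tau+(\tau\cdot f)(I-3\tau\otimes\tau),\ 2\tau\cdot f\big).$$
Substitute this, and use $f\otimes\kappa-\kappa\otimes f=\tau\otimes\mathbf c-\mathbf c\otimes\tau+\gamma[\tau\times]$. The stated formulas follow. ∎

### 3.4 The exterior field

**Lemma 7.** If $X\in C^2$, then
$$\|\nabla(W_f-u^{SB})\|_{L^2(\Omega)}+\|P_f-p^{SB}\|_{L^2(\Omega)}\le C\epsilon\|f\|_{H^1}.$$
At distance at least $\delta>4\epsilon$ from the curve, $|W_f-u^{SB}|\le C_\delta\epsilon^2\|f\|_{L^2}$.

*Proof.* Taylor's formula in $\eta$ gives the pointwise claim. Outside the $r_0$-tube, it also bounds the difference of the gradient and pressure kernels by $C\epsilon^2|x-X(t)|^{-4}$. That region therefore contributes $O(\epsilon^2)\|f\|_{L^2}$.

Normalize $\|f\|_{H^1}=1$ and let $\epsilon<|y|<r_0$. Since $\Delta\Pi=0$, the difference to be estimated is $\int J_1\,dh$, where now
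$$J_\lambda=\Big[\operatorname{av}_\eta H(R_\lambda)-\Big(H+\frac{\epsilon^2}4\Delta H\Big)(R_\lambda|_{\eta=0})\Big]f(s+\lambda h).$$
By (6), $\int J_0\,dh=-\int_{|h|>1/2}J_0\,dh=O(\epsilon^2)|f(s)|$. It remains to bound $\int(J_1-J_0)\,dh$.

Where $|h|+|y|\ge2\epsilon$, Lemma 4 and Taylor's formula in $\eta$ give $\|\partial_\lambda J_\lambda\|_{L^2_s}\le C\epsilon^2(|h|+|y|)^{-3}$. The $h$-integral is at most $C\epsilon^2|y|^{-2}$, whose norm in $L^2(|y|>\epsilon)$ is $O(\epsilon)$.

Where $|h|+|y|\le2\epsilon$, Lemma 4 gives $\|\partial_\lambda J_\lambda\|_{L^2_s}\le C\epsilon\operatorname{av}_\eta d^{-2}$. By (7) and (8), this also contributes $O(\epsilon)$. ∎

## 4. The factorization

Put $z=u-W_f$ and $q=p-P_f$ in $\Omega$. Subtracting (5) from (1) gives
$$\operatorname{div}z=0,\qquad \int_\Omega\sigma(z,q):\nabla v=\int_\Sigma\sigma_f:\nabla v \tag{10}$$
for every $v\in D^{1,2}(\mathbb R^3)$ with $v|_\Omega\in V$.

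**Proposition 8.** Let $X\in C^2$. Then
$$\|\nabla z\|_{L^2(\Omega)}+\|q\|_{L^2(\Omega)}\le C\|Tf\|_{\mathcal H}. \tag{11}$$
There is an operator $\mathcal B$ on $\mathcal H$ such that
$$\mathcal L-\mathcal S=T^*\mathcal BT,\qquad \|\mathcal B\|\le C,\qquad \|\Theta_{-t}\mathcal B\Theta_t-\mathcal B\|\le C(|t|+\epsilon). \tag{12}$$
If $X\in C^\infty$, then $\mathcal B$ is bounded on each $\mathcal H^m$, uniformly in $\epsilon$.

*Proof.* **Step 1: definition of $\mathcal B$.** Let $F=(A,P)\in\mathcal H$ and put $\sigma_F=A+A^T-PI$. Let $\nabla_{s,y}\phi$ be the $L^2(\mathcal C)$-orthogonal projection of $A\,\nabla_{s,y}Y$ onto the closed subspace of gradients of $H^1(\mathcal C)$ fields. Let $\phi^\circ$ be the average of $\phi$ over rotations of $y$, and put
$$w_F=E(\phi-\phi^\circ).$$
This is linear in $F$ and satisfies $Mw_F=0$. By (4), $\|\nabla w_F\|_{L^2}\le C\|F\|_{\mathcal H}$. If $A=\nabla v$ in $\Sigma$, then $\phi=v$ up to a constant, and so
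$$w_F=v-Mv\quad\text{on }\Gamma. \tag{13}$$

Define $\ell_F\in\mathcal Z^*$ by
$$\ell_F(v,r)=\int_\Omega\sigma(v,r):\nabla w_F+\int_\Sigma\sigma_F:\nabla\tilde v .$$
For $F_1=(A_1,P_1)\in\mathcal H$, define
$$(\mathcal BF,F_1)_{\mathcal H}=\ell_F(\mathcal A^{-1}\ell_{F_1})-a_\Omega(w_F,w_{F_1})+\int_\Sigma\big(\sigma_F:A_1-\sigma_F:\nabla w_{F_1}-\sigma_{F_1}:\nabla w_F\big). \tag{14}$$
Every term is bounded by $C\|F\|_{\mathcal H}\|F_1\|_{\mathcal H}$. Thus $\|\mathcal B\|\le C$.

**Step 2: the identity.** Write $w_f=w_{Tf}$ and $\ell_f=\ell_{Tf}$, and attach the subscript $f$ to $u,p,z,q$. By (13), the field $\zeta_f=z_f+w_f$ lies in $V$ and has trace $(\mathcal L-\mathcal S)f$. By (10), $\mathcal A((\zeta_f,q_f),\cdot)=\ell_f$ on $\mathcal Z$. This proves (11).

Test (1), with force $g$, against $\zeta_f$. By the symmetry of $\mathcal A$,
$$\langle(\mathcal L-\mathcal S)f,g\rangle=\ell_f(u_g,p_g)=\ell_f(\zeta_g,q_g)+\ell_f(W_g-w_g,P_g).$$
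The first term on the right is $\ell_f(\mathcal A^{-1}\ell_g)$.

By (5), $\int_\Sigma\sigma_f:\nabla v$ depends only on the trace of $v$. So the second term equals
$$\int_\Omega\sigma_g:\nabla w_f-a_\Omega(w_f,w_g)+\int_\Sigma\sigma_f:\nabla(W_g-w_g).$$
Finally, (5) and $Mw_f=0$ give $\int_\Omega\sigma_g:\nabla w_f=-\int_\Sigma\sigma_g:\nabla w_f$. The total is $(\mathcal BTf,Tg)_{\mathcal H}$.

**Step 3: translations.** Put $\nu=|t|+\epsilon$. Since $\mathcal B$ is bounded, we may assume that $\nu$ is small. For $|y|\le2\epsilon$ we have $\nabla_{s,y}Y=(\tau+N'y,\,N)$, so
$$|\nabla_{s,y}Y(s+t,y)-\nabla_{s,y}Y(s,y)|\le C\nu. \tag{15}$$
Thus the displacement $Y(s,y)\mapsto Y(s+t,y)-Y(s,y)$ is $C\nu$-Lipschitz on the $2\epsilon$-tube. Extend its components to $\mathbb R^3$ by McShane's theorem and add the identity. This gives a bi-Lipschitz bijection $\Psi$ of $\mathbb R^3$ with $|\nabla\Psi-I|\le C\nu$. It acts on the $2\epsilon$-tube by $s\mapsto s+t$, so it preserves $\Sigma$ and $\Omega$.

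The map $U(v,r)=(v\circ\Psi,r\circ\Psi)$ is therefore an isomorphism of $\mathcal Z$. Also,
$$\widetilde{v\circ\Psi}=\tilde v\circ\Psi,\qquad \sigma_{\Theta_tF}=\sigma_F\circ\Psi .$$
The projection onto gradients, the rotational average and $E$ all commute with translation in $s$. Hence (15) gives
$$\|\nabla(w_{\Theta_tF}-w_F\circ\Psi)\|_{L^2}\le C\nu\|F\|_{\mathcal H}.$$
Changing variables by $\Psi$, we obtain in the operator and dual norms
$$U^*\mathcal AU=\mathcal A+O(\nu),\qquad U^*\ell_{\Theta_tF}=\ell_F+O(\nu\|F\|_{\mathcal H}).$$

Now replace $F,F_1$ by $\Theta_tF,\Theta_tF_1$ in (14). The first term becomes
$$(U^*\ell_{\Theta_tF})\big((U^*\mathcal AU)^{-1}U^*\ell_{\Theta_tF_1}\big),$$
so it changes by $O(\nu)\|F\|_{\mathcal H}\|F_1\|_{\mathcal H}$. The same change of variables gives this bound for the other terms. This proves (12).

**Step 4: smooth curves.** If $X\in C^\infty$, use instead
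$$\Psi_t(Y(s,y))=Y(s+t\chi(|y|),y),$$
extended by the identity. This is a smooth flow that does not depend on $\epsilon$.

After the change of variables in Step 3, $t$ enters the integrals only through $\nabla\Psi_t\circ\Psi_{-t}$, its determinant, and $w_{\Theta_tF}\circ\Psi_{-t}$. The last field is obtained from $A\,\Theta_{-t}\nabla_{s,y}Y$ by the fixed bounded operations of Step 1. All the multipliers involved are smooth in $t$ with values in $L^\infty$, uniformly in $\epsilon$.

Since $\mathcal A^{-1}$ is uniformly bounded, $\mathcal B_t=\Theta_{-t}\mathcal B\Theta_t$ is smooth in operator norm near $t=0$, with each derivative bounded uniformly in $\epsilon$. Differentiating $\Theta_t\mathcal BF=\mathcal B_{-t}\Theta_tF$ up to $m$ times at $t=0$ proves the last claim. ∎

## 5. Proofs of Theorem 1(a), (b) and Theorem 2(a)

**Upper bounds in Theorem 1.** By Lemma 5, it suffices to estimate $(\mathcal L-\mathcal S)f=T^*\mathcal BTf$. By (12),
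$$\|\delta_h\mathcal BTf\|_{\mathcal H}\le C\|\delta_hTf\|_{\mathcal H}+C(|h|+\epsilon)\|Tf\|_{\mathcal H}.$$
Lemma 6(i), (ii) and (8) then give
$$\|(\mathcal L-\mathcal S)f\|_{L^2}\le C\epsilon^2L^2\|f\|_{H^1}+C\int\omega(h)\|\delta_hTf\|_{\mathcal H}\,dh .$$

If $X\in C^2$, the integral is at most $C\epsilon\|f\|_{H^1}$, by Lemma 6(iii) and (8).

If $X\in C^3$, then $\|\delta_hTf\|_{\mathcal H}\le|h|\|Tf\|_{\mathcal H^1}\le C|h|\epsilon L\|f\|_{H^2}$. So the integral is at most $C\epsilon^2L^2\|f\|_{H^2}$.

If $X\in C^\infty$, Lemma 6(i), (ii) and the last part of Proposition 8 give
$$\|T^*\mathcal BTf\|_{H^m}\le C\epsilon L\|\mathcal BTf\|_{\mathcal H^{m+1}}\le C\epsilon^2L^2\|f\|_{H^{m+2}}.$$

**Lower bound in Theorem 1(a).** We use the high-frequency negativity of $\mathcal K$, known for straight and circular fibers from [12]. Write
$$\mathcal K=G(\tau)\Lambda+\mathcal R,\qquad \Lambda f=2Lf+\int\frac{f(s+h)-f(s)}{|h|}\,dh, \tag{16}$$
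where
$$\mathcal Rf=\frac{I-3\tau\otimes\tau}{8\pi}f+\int\big[G(X(s)-X(s+h))-G(h\tau)\big]f(s+h)\,dh .$$
The operator $\mathcal R$ does not depend on $\epsilon$. By Lemma 4 with $y=\eta=0$, it is bounded on $H^m$ when $X\in C^{m+2}$. We have $G(\tau)\ge I/8\pi$, and $\Lambda$ is the Fourier multiplier
$$\Lambda_k=2L-\int\frac{1-\cos2\pi kh}{|h|}\,dh=2\log\frac1{\epsilon(1+|k|)}+O(1). \tag{17}$$

Take $f=(\cos2\pi ks,0,0)$ with $k=\lceil C_1/\epsilon\rceil$. For a large fixed $C_1$, (16) and (17) give $\langle\mathcal Kf,f\rangle\le-\|f\|_{L^2}^2$. On the other hand, $\langle\mathcal Lf,f\rangle=a_\Omega(u,u)\ge0$. Hence
$$\|(\mathcal L-\mathcal K)f\|_{L^2}\ge\|f\|_{L^2}\ge c\epsilon\|f\|_{C^1}.$$

**Theorem 2(a).** The energy bound follows from (11), Lemma 6(i) and Lemma 7.

For the pointwise bound, let $x$ be at distance at least $\delta$ from the curve. Take $g\in C_c^\infty(B(x,\delta/4);\mathbb R^3)$. Let $(v,r)=(G*g,\Pi*g)$ be the whole-space Stokes flow with force $g$, and put $F=(\nabla v,r)|_\Sigma$. Since $|\Sigma|\le C\epsilon^2$, we have $\|F\|_{\mathcal H}\le C_\delta\epsilon\|g\|_{L^1}$.

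Test the equation for $v$ with $\tilde z$, and test (10) with $v-w_F$, which is admissible by (13). Both $v$ and $z$ are divergence free in $\Omega$, so
$$\int g\cdot z=\int_\Sigma\sigma_F:\nabla\tilde z+\int_\Omega\sigma(z,q):\nabla w_F+\int_\Sigma\sigma_f:\nabla(v-w_F).$$
By (11), the right side is bounded by $C\|Tf\|_{\mathcal H}\|F\|_{\mathcal H}$. By duality, $|z(x)|\le C_\delta\epsilon^2L\|f\|_{H^1}$. Lemma 7 completes the proof. ∎

## 6. The leading term: Theorems 2(b) and 1(c)

Let $X\in C^3$ and $\|f\|_{H^2}=1$. Put $\mu(s)=|f|+|f'|+|f''|$ and
$$\sigma_0=A_0+A_0^T-P_0I=\frac6{8\pi}\big(\alpha\,\tau\otimes\tau+\mathbf c\otimes\tau+\tau\otimes\mathbf c\big).$$
The formula for $A_0$ shows that $Z=-A_0Ny$ in $\Sigma$. In $\Omega$, $Z=\chi Z^\flat$, where $Z^\flat=-\epsilon^2A_0Ny/|y|^2$.

For frozen $s$, the field $Z^\flat$ is the sum of a planar source, a planar vortex and an axial dipole field. Each is harmonic and divergence free outside the straight cylinder. Therefore $\Xi=(\nabla_yZ^\flat)N^T$ and $S=\Xi+\Xi^T$ satisfy
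$$\operatorname{tr}\Xi=0,\qquad \operatorname{div}_y(SN)=0,\qquad |\Xi|+|\partial_s\Xi|\le C\epsilon^2|y|^{-2}\mu .$$
By (3),
$$\nabla Z=\chi\Xi+O_{L^2}(\epsilon^2L^{1/2})\ \text{ in }\Omega,\qquad \nabla Z=-A_0NN^T+O_{L^2}(\epsilon^2)\ \text{ in }\Sigma. \tag{18}$$

**Lemma 9.** $\|\nabla(z-LZ)\|_{L^2(\Omega)}+\|q\|_{L^2(\Omega)}\le C\epsilon$.

*Proof.* *Boundary values.* Put $\phi=W_f-LA_0Ny$ on $\mathcal C$. By Lemma 6(iv),
$$\nabla_y\phi=O_{L^2}(\epsilon),\qquad \partial_s\phi=LA_0\tau+O_{L^2}(\epsilon).$$
The term $LA_0\tau$ does not depend on $y$, so it cancels in $\partial_s(\phi-\phi^\circ)$. By (4), $w=E(\phi-\phi^\circ)$ satisfies $\|\nabla w\|_{L^2}\le C\epsilon$. The field $z-LZ+w$ has trace $\mathcal Lf-M\phi$, so it belongs to $V$.

By (10) and the invertibility of $\mathcal A$, it suffices to prove
$$\Big|\int_\Sigma\sigma_f:\nabla\tilde v\Big|+L\,\big|\mathcal A((Z,0),(v,r))\big|\le C\epsilon \tag{19}$$
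for $(v,r)$ in the unit ball of $\mathcal Z$. Note that $\|\tilde v\|_{L^6(\mathbb R^3)}\le C$.

*The interior term.* By Lemma 6(iv) and (3),
$$\int_\Sigma\sigma_f:\nabla\tilde v=L\int_{\mathcal C}\big(\sigma_0N:\nabla_y\tilde v+\sigma_0\tau\cdot\partial_s\tilde v\big)\,ds\,dy+O(\epsilon).$$
Since $\tilde v$ is constant on each boundary circle, $\int_{D_\epsilon}\nabla_y\tilde v\,dy=0$. So the first summand vanishes. After integration by parts in $s$, the second is bounded by $CL\|\mu\|_{L^{6/5}(\mathcal C)}\le CL\epsilon^{5/3}$.

*The exterior term.* By (3), (18) and $\operatorname{tr}\Xi=0$,
$$\mathcal A((Z,0),(v,r))=\int_{\mathbb T}\int_{|y|>\epsilon}\chi\,\big(SN:\nabla_yv+S\tau\cdot\partial_sv\big)\,dy\,ds+O(\epsilon^2L^{1/2}).$$
Integrate the first summand by parts in $y$. The boundary term vanishes because $v$ is constant on the circle, $S$ is even in $y$, and the normal is odd. The only remaining term contains $\chi'$ and is $O(\epsilon^2)$.

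Integrate the second summand by parts in $s$. It is bounded by
$$C\big\|\epsilon^2|y|^{-2}\mu\big\|_{L^{6/5}(|y|>\epsilon)}\le C\epsilon^{5/3}.$$
This proves (19). ∎

We record four identities. The first two follow from the formulas for $A_0$ and $\sigma_0$:
$$(8\pi)^2\,\sigma_0:A_0=12\alpha^2+36|\mathbf c|^2,\qquad (8\pi)^2\,\sigma_0:(A_0NN^T)=12\,\mathbf c\cdot(2\mathbf c-\mathbf b). \tag{20}$$
For the other two, note that the gradients of $y/|y|^2$ and $y^\perp/|y|^2$ are symmetric and mutually orthogonal, each with squared norm $2|y|^{-4}$. Also $|\nabla(\beta\cdot y/|y|^2)|^2=|\beta|^2|y|^{-4}$ for constant $\beta$. Hence
$$\begin{aligned}(8\pi)^2\int_{|y|>\epsilon}|\Xi|^2\,dy&=\pi\epsilon^2\big(2\alpha^2+2\gamma^2+4|\mathbf b-2\mathbf c|^2\big),\\ (8\pi)^2\int_{|y|>\epsilon}S:\Xi\,dy&=\pi\epsilon^2\big(4\alpha^2+4\gamma^2+4|\mathbf b-2\mathbf c|^2\big).\end{aligned} \tag{21}$$

**Proof of Theorem 2(b).** The first estimate follows from Lemmas 7 and 9. The second then follows from (18) and the first line of (21). ∎

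**Proof of Theorem 1(c).** Extend $z$ to $\mathbb R^3$ by $\hat z=LZ+\widetilde{z-LZ}$. Test (5) with $\hat z$, and test (10) with $W_f+\hat z$:
$$\langle(\mathcal L-\mathcal S)f,f\rangle=a_\Omega(W_f,z)+\int_\Sigma\sigma_f:\nabla\hat z,\qquad a_\Omega(z,W_f+z)=\int_\Sigma\sigma_f:\nabla(W_f+\hat z).$$
Eliminating $a_\Omega(W_f,z)$ gives
$$\langle(\mathcal L-\mathcal S)f,f\rangle=\int_\Sigma\sigma_f:(\nabla W_f+2\nabla\hat z)-a_\Omega(z,z).$$

By Lemma 6(iv), Lemma 9 and (18), each factor on the right is an explicit field of $L^2$ norm $O(\epsilon L)$, plus an error of norm $O(\epsilon)$. Using (20) and (21), the right side equals
$$\frac{\epsilon^2L^2}{64\pi}\int_{\mathbb T}\Big[12\alpha^2+36|\mathbf c|^2-24\,\mathbf c\cdot(2\mathbf c-\mathbf b)-4\alpha^2-4\gamma^2-4|\mathbf b-2\mathbf c|^2\Big]ds+O(\epsilon^2L).$$
This is $\epsilon^2L^2Q(f)+O(\epsilon^2L)$. By Lemma 5, replacing $\mathcal S$ by $\mathcal K$ costs another $O(\epsilon^2L)$. ∎

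As a check, set $\kappa=0$ and take a Fourier mode of angular wavenumber $k$. Then $Q$ gives the coefficients $k^2/(2\pi)$ for tangential forces and $-k^2/(16\pi)$ for normal forces. These agree with the $\epsilon^2L^2$ terms in the expansions of the exact straight-fiber symbols of [5].

## 7. Proof of Theorem 3

**Solvability.** Let $g\in\operatorname{Ran}\mathbb P_n$. Pair $\partial_s^m\mathbb P_nG(\tau)g$ with $\partial_s^mg$, use $G(\tau)\ge I/8\pi$, and induct on $m$. This gives $\|g\|_{H^m}\le C\|\mathbb P_nG(\tau)g\|_{H^m}$, uniformly in $n$.

Taking $g=\Lambda f$ and using (16), we get
$$\|\Lambda f\|_{H^5}\le C_2\big(\|\mathbb P_n\mathcal Kf\|_{H^5}+\|f\|_{H^5}\big),\qquad f\in\operatorname{Ran}\mathbb P_n .$$
By (17), we can choose $c_0$ so that $\Lambda_k\ge2C_2+1$ for $|k|\le c_0/\epsilon$. The last term is then absorbed, so $\mathbb P_n\mathcal K$ is invertible on $\operatorname{Ran}\mathbb P_n$.

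In this range we also have $(1+|k|)\Lambda_k\ge cL$, as one sees by treating $|k|\le\epsilon^{-1/2}$ and $|k|>\epsilon^{-1/2}$ separately. Hence $f=f_n[v]$ satisfies
$$L\|f\|_{H^4}+\|\mathcal Kf\|_{H^5}\le C\|v\|_{H^5}. \tag{22}$$
Since $v-\mathcal Kf$ contains only modes $|k|>n$,
$$\|v-\mathcal Kf\|_{H^2}\le Cn^{-3}\|v\|_{H^5}\le C\epsilon^2\|v\|_{H^5}. \tag{23}$$

**Part (a).** We first show that
$$\|\mathcal Dg\|_{L^2}\le CL^{-1}\|g\|_{H^2}. \tag{24}$$
Lift $g$ to $\Omega$ by
$$\mathcal Jg(s,y)=g(s)\,\frac{\log_+\big(r_0/(2|y|)\big)}{\log\big(r_0/(2\epsilon)\big)} .$$
Direct integration gives $\|\nabla\mathcal Jg\|_{L^2(\Omega)}\le CL^{-1/2}\|g\|_{H^1}$. The flow $u^g$, together with its pressure, equals
$$(\mathcal Jg,0)-\mathcal A_D^{-1}\mathcal A((\mathcal Jg,0),\cdot).$$
So $\mathcal D:H^1\to H^{-1}$ has norm at most $C/L$.

For the flow $\Psi_t$ from Step 4 of Proposition 8, we have $\mathcal J\Theta_tg=(\mathcal Jg)\circ\Psi_t$. After changing variables by $\Psi_t$, the quantity $\langle\mathcal D\Theta_tg,\Theta_tg_1\rangle$ depends on $t$ only through the smooth coefficients of the transformed forms $a_\Omega$, $\mathcal A$ and $\mathcal A_D$. Thus the $t$-derivative of $\Theta_{-t}\mathcal D\Theta_t$ at $0$ also has norm at most $C/L$ from $H^1$ to $H^{-1}$. It follows that $\|\partial_s\mathcal Dg\|_{H^{-1}}\le CL^{-1}\|g\|_{H^2}$, which proves (24).

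Now let $f=f_n[v]$. By Theorem 1(b), (22) and (23),
$$\|v-\mathcal Lf\|_{H^2}\le\|v-\mathcal Kf\|_{H^2}+C\epsilon^2L^2\|f\|_{H^4}\le C\epsilon^2L\|v\|_{H^5}.$$
Since $\mathcal Dv-f=\mathcal D(v-\mathcal Lf)$, part (a) follows from (24).

**Part (b).** Let $\mathsf v$ be a rigid motion of unit norm. Put $v=\mathsf v\circ X=M\mathsf v$ and $f=f_n[v]$. Extend $u^{\mathsf v}$ by $\mathsf v$ inside $\Sigma$. The extended field is divergence free and has zero strain in $\Sigma$.

Set $\psi=u^{\mathsf v}-W_f$. Lemma 6(i), Lemma 5, (22) and (23) give
$$\|\nabla\psi\|_{L^2(\Sigma)}\le C\epsilon+C\epsilon L\|f\|_{H^1}\le C\epsilon,\qquad \|M\psi\|_{L^2}=\|v-\mathcal Sf\|_{L^2}\le C\epsilon^2 .$$
In $\Omega$, $\psi$ is a Stokes flow with the same trace as $E(\psi|_\Sigma)$. By (4) and the invertibility of $\mathcal A_D$, we get $\|\nabla\psi\|_{L^2(\mathbb R^3)}\le C\epsilon$.

Define $v_1,f_1,\psi_1$ in the same way from $\mathsf v_1$. By (5),
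$$a_{\mathbb R^3}(\psi,\psi_1)=\mathfrak R(\mathsf v,\mathsf v_1)-\langle f,v_1\rangle-\langle v,f_1\rangle+\langle\mathcal Sf,f_1\rangle .$$
Since $f_1\in\operatorname{Ran}\mathbb P_n$, we have $\langle v,f_1\rangle=\langle\mathcal Kf,f_1\rangle$. By Lemma 5 and (22),
$$(\mathfrak R-\mathfrak R_n)(\mathsf v,\mathsf v_1)=a_{\mathbb R^3}(\psi,\psi_1)-\langle(\mathcal S-\mathcal K)f,f_1\rangle=O(\epsilon^2).$$

Finally, the curve is not contained in a line, so $\|v\|_{L^2}\ge c$. Also $\langle\mathcal Sv,v\rangle\le CL$, by Lemma 5 and (16). By (5) and Cauchy–Schwarz,
$$c^2\le\langle v,v\rangle=a_{\mathbb R^3}(W_v,u^{\mathsf v})\le\langle\mathcal Sv,v\rangle^{1/2}\,\mathfrak R(\mathsf v,\mathsf v)^{1/2}.$$
Thus $|\mathfrak R^{-1}|\le CL$. A Neumann series shows that $\mathfrak R_n$ is invertible and that $|\mathfrak R^{-1}-\mathfrak R_n^{-1}|\le C\epsilon^2L^2$. ∎
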